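\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\phirev}{\check{\varphi}}

\title{A short proof of the second fluctuation-dissipation theorem\\
for the generalized Langevin equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Hanke states that the initial value problem for the generalized
Langevin equation has a stationary solution precisely when the fluctuating
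force obeys a fluctuation-dissipation relation. It covers matrix-valued memory
kernels, an instantaneous drift, and correlated white and colored noise. An
elementary proof of the full theorem is given. The equation is integrated once,
and the resulting Volterra operator is applied to both arguments of the only
possible stationary covariance. As this operator is injective, one short
computation yields necessity and sufficiency together. The memory kernel need
only be locally integrable, and the initial covariance may be singular.
\end{abstract}

\noindent\textbf{Key words.} Generalized Langevin equation, stationary Gaussian
processes, Volterra equations

\smallskip
\noindent\textbf{AMS subject classifications.} 60G10, 60G15, 45D05

\section{Introduction}
\label{Sec:Intro}
The classical model for the velocity $V$ of a particle suspended in a fluid is
the Langevin equation $\dot V=-DV+G\dot W$, where $D$ and $G$ are real matrices
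and $\dot W$ is white noise. If the initial velocity is centered Gaussian with
covariance $\Sigma$ and independent of the noise, then $V$ is stationary exactly
when friction and noise are balanced in the sense that
$GG^*=D\Sigma+\Sigma D^*$. In the \emph{generalized Langevin equation} of
Mori~\cite{Mori65} and Kubo~\cite{Kubo66} the friction is a convolution of the
past velocities with a memory kernel $\gamma$. The corresponding balance, known
as the \emph{second fluctuation-dissipation theorem}, asks that the
autocorrelation function of the force be $\gamma\Sigma$.

The link between this relation and stationarity has a long history in the
physics literature. For the scalar equation, stationarity can be derived from
the relation by a Laplace transform in both time variables; see
Pottier~\cite{Pott03} and the earlier work of Fox~\cite{Fox77}. For the converse
one expresses the force through the velocity and differentiates the velocity
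correlations twice, as done by Mainardi and Pironi~\cite[Appendix~A]{MaPi96} and
by Jung and Schmid~\cite[Appendix~A]{JuSc21}. The equivalence of the two
properties was put forward by Medina-Noyola and
del R\'{\i}o-Correa~\cite{MeRi87}. In the different setting of projection
operators, Widder, Zimmer, and Schilling~\cite{WZS25} obtain the relation from
the unique solvability of Volterra equations.

A rigorous theorem for systems with both instantaneous and retarded friction,
driven by white and colored noise which may be correlated, is due to
Hanke~\cite[Theorem~2.3]{Hank25}; see \cite{BHW26} for a recent application. His
proof represents the solution by a stochastic variation of constants formula,
computes its covariance term by term, and rearranges the outcome. Necessity then
takes a further argument with Laplace transforms.

This note gives a simpler proof of Hanke's theorem, which does not rely on any
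result of \cite{Hank25}. The starting point is that one integration in time
turns the equation into
\[
   V+K*V \,=\, V_0+Z\,.
\]
Here a single continuous kernel $K$ accounts for both kinds of friction, and a
single continuous process $Z$ for both kinds of noise. The only covariance which
a stationary solution can have is built from the solution $r$ of $r+K*r=I$. This
candidate is simply inserted into the equation, whereupon $r$ cancels. What is
left is the fluctuation-dissipation relation in integrated form. The covariance
of the solution never has to be computed, differentiated, or transformed.

Section~\ref{Sec:Main} introduces the setting and states the results.
Section~\ref{Sec:Discussion} compares the argument with the earlier ones and
contains an example. The proofs are collected in two short appendices. The
equation with infinite time horizon, a second topic of \cite{Hank25}, is not
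considered.

\section{The integrated equation and the fluctuation-dissipation theorem}
\label{Sec:Main}
The object of study is the initial value problem
\begin{equation}\label{eq:GLE}
   \dot V(t) \,=\, -DV(t)-\int_0^t\gamma(t-u)V(u)\rmd u+F(t)\,,
   \qquad V(0)=V_0\,,
\end{equation}
for a process $V$ in $\R^d$. Throughout, $D\in\R^{d\times d}$ is arbitrary and
$\gamma:[0,\infty)\to\R^{d\times d}$ is locally integrable, that is, integrable
on bounded intervals. A superscript $*$ denotes transposition,
$t\wedge s=\min\{t,s\}$, and functions on $[0,\infty)$ are extended by zero when
they are convolved. A process is called \emph{continuous} if it has continuous
paths and is mean-square continuous.

Introduce the integrated kernel and the integrated force,
\[
   K(t) \,=\, D+\int_0^t\gamma(u)\rmd u\,, \qquad
   Z(t) \,=\, \int_0^t F(u)\rmd u\,.
\]
As in \cite{Hank25}, a (strong) solution of \eqref{eq:GLE} is a process whose
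paths, almost surely, are locally integrable and satisfy \eqref{eq:GLE}
integrated from $0$ to $t$. By Fubini's theorem this means that
\begin{equation}\label{eq:V}
   V(t)+\int_0^t K(t-u)V(u)\rmd u \,=\, V_0+Z(t)\,, \qquad t\geq0\,.
\end{equation}
The \emph{differential resolvent} $r$ is defined by $r'=-Dr-\gamma*r$ and
$r(0)=I$, or, after the same integration, by
\begin{equation}\label{eq:r}
   r(t)+\int_0^t K(t-u)r(u)\rmd u \,=\, I\,, \qquad t\geq0\,.
\end{equation}
Both equations are uniquely solvable. This is a standard fact about Volterra
equations, cf.~\cite[Chapter~2]{GLS90}; the few lines of proof are included in
Appendix~\ref{App:A}.

\begin{theorem}\label{Thm:Volterra}
{\rm(a)} For each locally integrable vector- or matrix-valued function $y$ there
is exactly one locally integrable function $x$ with $x+K*x=y$ everywhere on
$[0,\infty)$.

{\rm(b)} If $V_0+Z$ is a continuous centered Gaussian process, then so is the
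unique solution $V$ of \eqref{eq:V}.
\end{theorem}

The admissible forces are those of \cite[Assumption~2.2]{Hank25}.

\begin{assumption}\label{Ass:F}
There are $G\in\R^{d\times d}$ and $\varphi\in L^2(\R;\R^{d\times d})$ such that
\[
   F \,=\, F_0+G\dot W\,, \qquad
   F_0(t) \,=\, \int_{-\infty}^\infty\varphi(t-u)\rmd\widetilde W(u)\,.
\]
The two-sided $d$-dimensional Brownian motions $W$ and $\widetilde W$ either
coincide, in which case $\kappa=1$, or they are independent, in which case
$\kappa=0$.
\end{assumption}

Since translation is continuous in $L^2$, the process $F_0$ is mean-square
continuous. Taking a measurable version of it, $Z(t)=\int_0^tF_0(u)\rmd u+GW(t)$
is a continuous centered Gaussian process. With $\phirev(t)=\varphi(-t)$ the
It\^o isometry gives
\[
   \E\bigl(F_0(u)F_0(v)^*\bigr)=(\varphi*\phirev^*)(u-v)\,, \qquad
   \E\bigl(F_0(u)W(s)^*\bigr)=\kappa\int_0^s\varphi(u-v)\rmd v\,,
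\]
and therefore, for $s,t\geq0$,
\begin{equation}\label{eq:CZ}
   \E\bigl(Z(t)Z(s)^*\bigr)
   \,=\, (t\wedge s)\,GG^*+\int_0^t\!\!\int_0^s\chi(u-v)\rmd v\rmd u\,,
\end{equation}
where
\[
   \chi \,=\, \varphi*\phirev^*+\kappa\,(\varphi G^*+G\phirev^*)\,.
\]
Being the sum of a bounded and a square integrable function, $\chi$ is locally
integrable.

A centered Gaussian process $V$ on $[0,\infty)$ is stationary if, for every
$t\geq0$, the matrix $C_V(t)=\E(V(s+t)V(s)^*)$ does not depend on $s\geq0$. The
main result can now be stated.

\begin{theorem}\label{Thm:fdt}
Let $\Sigma\in\R^{d\times d}$ be symmetric and positive semidefinite, and put
\[
   \gamma_\Sigma(t)=\gamma(t)\Sigma\,, \qquad
   \gamma_\Sigma(-t)=\Sigma\gamma(t)^*\,, \qquad t>0\,.
\]
Let $F$ be as in Assumption~\ref{Ass:F}, and let $V_0\sim\mathcal N(0,\Sigma)$
be independent of $F$. Then the solution $V$ of \eqref{eq:GLE} is a centered
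Gaussian process, and the following statements are equivalent:
\begin{itemize}
\item[\rm(i)] $V$ is stationary.
\item[\rm(ii)] $V$ is stationary with $C_V(t)=r(t)\Sigma$ for $t\geq0$.
\item[\rm(iii)] For all $s,t\geq0$,
\begin{equation}\label{eq:intfdr}
   \E\bigl(Z(t)Z(s)^*\bigr)
   \,=\, \int_0^{t\wedge s}\bigl(K(t-u)\Sigma+\Sigma K(s-u)^*\bigr)\rmd u\,.
\end{equation}
\item[\rm(iv)] $GG^*=D\Sigma+\Sigma D^*$, and $\chi=\gamma_\Sigma$ a.e.\ on $\R$.
\end{itemize}
\end{theorem}

For $\gamma\in L^1(\R^+)$ and positive definite $\Sigma$, this theorem without
item (iii) is \cite[Theorem~2.3]{Hank25}. Its proof is given in
Appendix~\ref{App:B}. The same proof covers Kubo's equation with a force that
need not have a spectral density, which is \cite[Corollary~2.4]{Hank25}.

\begin{corollary}\label{Cor:Kubo}
Let $D=0$, and let $F$ be any mean-square continuous, centered, stationary
Gaussian process which is independent of $V_0\sim\mathcal N(0,\Sigma)$. The
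solution $V$ of \eqref{eq:GLE} is stationary precisely when
$C_F(t)=\gamma(t)\Sigma$ for a.e.\ $t>0$, and then $C_V(t)=r(t)\Sigma$ for
$t\geq0$.
\end{corollary}

\section{Discussion of the proof}
\label{Sec:Discussion}
The two remarks below separate what is inherited from earlier work from what is
saved.

\begin{remark}
The step from (i) to (ii), in which the equation is multiplied by $V_0^*$ and
averaged, is classical \cite{Kubo66,Mori65}. Computing the force correlations
from those of the velocity is the idea behind the necessity arguments in
\cite{JuSc21,MaPi96}. The running integral of the memory kernel is a known tool
for extracting $\gamma$ from simulation data; see Kowalik et al.~\cite{Kowa19}.
Finally, the cancellation of $r$ has a counterpart in \cite{Pott03}, where the
double Laplace transform of the stationary covariance is a sum of two terms,
each containing the transform of $r$ once.

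The contribution of this note is to carry out this cancellation directly in the
integrated equation~\eqref{eq:V}. There it is a pointwise identity between
locally bounded functions, see \eqref{eq:key} below, and it serves for both
implications.
\end{remark}

\begin{remark}
Compared with \cite[Appendices~A and~B]{Hank25}, the following steps disappear:
the verification of the stochastic variation of constants formula; the
evaluation of the four covariances between the two parts of the solution; the
second resolvent equation $r'=-rD-r*\gamma$ and the rearrangement of a double
integral based on it; and the differentiation and Laplace transform used for
necessity. Stochastic integrals only occur in the description~\eqref{eq:CZ} of
the given force.

The other approaches need additions before they reach the full theorem. The
covariance of $V$ has a kink on the diagonal when $G\neq0$, so that
differentiating it twice calls for distributions. A proof by double Laplace
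transforms has to provide a growth bound for the solution, transform the white
noise, and invoke a uniqueness theorem in two variables. It also needs a growth
condition on $\gamma$. In Appendix~\ref{App:B} the only tools are
Theorem~\ref{Thm:Volterra} and basic properties of the Lebesgue integral.
\end{remark}

The proof of the equivalence of (i), (ii), and (iii) does not use the form of
the force. It applies to every continuous centered Gaussian process $Z$ with
$Z(0)=0$ which is independent of $V_0$. Here is an illustration outside the
scope of \cite{Hank25}.

\begin{example}
Let $d=1$, $\Sigma=1$, $D=0$, and $\gamma(t)=H(2H-1)\,t^{2H-2}$ with $1/2<H<1$.
This kernel is not integrable at infinity. Since $K(t)=Ht^{2H-1}$,
condition~\eqref{eq:intfdr} reads
\[
   \E\bigl(Z(t)Z(s)\bigr) \,=\, \tfrac12\bigl(t^{2H}+s^{2H}-|t-s|^{2H}\bigr)\,.
\]
Hence, among all such processes $Z$, the solution is stationary exactly when $Z$
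is a fractional Brownian motion with Hurst index $H$. This is the pairing of
kernel and noise used by Kou and Xie~\cite{KoXi04}.
\end{example}

\appendix
\section{Proof of Theorem~\ref{Thm:Volterra}}
\label{App:A}
The kernel $K$ is continuous. If $\|K\|\leq c$ on $[0,b]$, then by induction its
convolution powers satisfy $\|K^{*n}(t)\|\leq c^nt^{n-1}/(n-1)!$ on $[0,b]$.
Thus $\rho=\sum_{n\geq1}(-K)^{*n}$ converges locally uniformly to a continuous
function, and $K*\rho=\rho*K=-K-\rho$. It follows that $x\mapsto x+K*x$ and
$y\mapsto y+\rho*y$ are inverse to each other, which proves (a).

In (b), therefore, $V=Y+\rho*Y$ with $Y=V_0+Z$. This process is continuous
because $\rho$ and $Y$ are. It is centered and Gaussian because the Riemann sums
of $\rho*Y$ converge in mean square. \qed

\section{Proofs of Theorem~\ref{Thm:fdt} and Corollary~\ref{Cor:Kubo}}
\label{App:B}

\begin{proof}[Proof of Theorem~\ref{Thm:fdt}]
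As $V_0$ and $Z$ are independent, Theorem~\ref{Thm:Volterra}(b) applies. So $V$
is a centered Gaussian process, and $C(t,s)=\E(V(t)V(s)^*)$ is continuous.

\medskip
\noindent(i)$\,\Leftrightarrow\,$(ii).
Multiplying \eqref{eq:V} by $V_0^*$ and taking expectations shows that
$x=C(\,\cdot\,,0)$ solves $x+K*x=\Sigma$. By \eqref{eq:r}, so does $r\Sigma$.
Hence $C(t,0)=r(t)\Sigma$, and (i) implies (ii). The converse is trivial.

\medskip
\noindent(ii)$\,\Leftrightarrow\,$(iii).
For locally bounded Borel functions $\Phi:[0,\infty)^2\to\R^{d\times d}$ define
\begin{align*}
   (T_1\Phi)(t,s) &\,=\, \Phi(t,s)+\int_0^tK(t-u)\,\Phi(u,s)\rmd u\,,\\
   (T_2\Phi)(t,s) &\,=\, \Phi(t,s)+\int_0^s\Phi(t,u)\,K(s-u)^*\rmd u\,.
\end{align*}
These operators commute by Fubini's theorem. They are injective by
Theorem~\ref{Thm:Volterra}(a), applied to $\Phi(\,\cdot\,,s)$ and to
$\Phi(t,\,\cdot\,)^*$, respectively. Multiplying \eqref{eq:V} by its transpose
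at time $s$ and taking expectations gives
\begin{equation}\label{eq:TTC}
   (T_1T_2\,C)(t,s) \,=\, \Sigma+\E\bigl(Z(t)Z(s)^*\bigr)\,.
\end{equation}
Statement (ii) says that $C=R_++R_-$, where
\[
   R_+(t,s)=\one_{\{t\geq s\}}\,r(t-s)\Sigma\,, \qquad
   R_-(t,s)=\one_{\{t<s\}}\,\Sigma\,r(s-t)^*\,.
\]
Equation \eqref{eq:r} at time $t-s$, and its transpose at time $s-t$, state that
$T_1R_+=\one_{\{t\geq s\}}\Sigma$ and $T_2R_-=\one_{\{t<s\}}\Sigma$. Applying
$T_1$ first to $R_+$, and $T_2$ first to $R_-$, one therefore finds
\begin{equation}\label{eq:key}
\begin{aligned}
   T_1T_2\,(R_++R_-)
   &\,=\, T_2\bigl(\one_{\{t\geq s\}}\Sigma\bigr)
          +T_1\bigl(\one_{\{t<s\}}\Sigma\bigr)\\
   &\,=\, \Sigma+\int_0^{t\wedge s}
          \bigl(\Sigma K(s-u)^*+K(t-u)\Sigma\bigr)\rmd u\,.
\end{aligned}
\end{equation}
Since $T_1T_2$ is injective, $C=R_++R_-$ holds if and only if the right-hand
sides of \eqref{eq:TTC} and \eqref{eq:key} agree. This is (iii).

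\medskip
\noindent(iii)$\,\Leftrightarrow\,$(iv).
By the definition of $K$, the right-hand side of \eqref{eq:intfdr} equals
\[
   (t\wedge s)(D\Sigma+\Sigma D^*)
   +\int_0^{t\wedge s}\!\!\int_v^t\gamma(u-v)\Sigma\rmd u\rmd v
   +\int_0^{t\wedge s}\!\!\int_u^s\Sigma\gamma(v-u)^*\rmd v\rmd u\,.
\]
The last two terms are the integrals of $\gamma_\Sigma(u-v)$ over the parts
$u>v$ and $u<v$ of $[0,t]\times[0,s]$. Put $M=GG^*-D\Sigma-\Sigma D^*$ and
$h=\chi-\gamma_\Sigma$. In view of \eqref{eq:CZ}, statement (iii) thus becomes
\begin{equation}\label{eq:defect}
   (t\wedge s)\,M+\int_0^t\!\!\int_0^s h(u-v)\rmd v\rmd u \,=\, 0
   \qquad\text{for all } s,t\geq0\,,
\end{equation}
which is true under (iv). Conversely, \eqref{eq:defect} with $s=t>0$ gives
$\|M\|\leq\int_{-t}^t\|h(u)\|\rmd u$, and letting $t\to0$ shows that $M=0$. Then
the locally integrable function $(u,v)\mapsto h(u-v)$ has integral zero over
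every rectangle $[0,t]\times[0,s]$, so it vanishes a.e.\ on $[0,\infty)^2$.
Hence $h=0$ a.e.\ on $\R$, and (iv) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Kubo}]
The preceding proof needs Assumption~\ref{Ass:F} only to ensure that $Z$ is a
continuous centered Gaussian process which satisfies \eqref{eq:CZ} with a
locally integrable $\chi$. Here this is the case with $G=0$ and $\chi=C_F$. The
first condition in (iv) holds because $D=0$. Since $C_F(-t)=C_F(t)^*$, the
second one reduces to $C_F(t)=\gamma(t)\Sigma$ for a.e.\ $t>0$.
\end{proof}

\end{document}
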